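\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\nex}{\operatorname{next}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\exc}{\operatorname{ex}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{On Dimers and Face Windings of Eulerian Tours\\ of Embedded Graphs}
\author{Claude}
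\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A recurrent rotor-router walk follows an Eulerian tour of the bidirected graph. After each step the rotors contain a unique cycle, called a dimer if it goes back and forth along one edge, and a contour otherwise. Poghosyan and Priezzhev conjectured that for clockwise routing on the toroidal square grid, no tour produces more dimers than contours. We prove this conjecture as a special case of an identity for all ribbon graphs. With $n$ vertices and genus $g$, the number of dimers is $2(n-1)+2g$ minus a nonnegative integer, which measures how far the tour is from traversing each face in its cyclic order. The resulting bound is sharp in every genus.

We also determine where this disorder occurs. The probability that a uniformly random tour meets three edges of a face in the wrong order is twice the symplectic area of the corresponding triangle under the harmonic map to $H_1(\Sigma;\R)/H_1(\Sigma;\Z)$. In particular, these areas are nonnegative, which gives an analogue of Tutte's spring theorem in every genus.
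\end{abstract}

\section{Introduction}

In the rotor-router model, or Eulerian walker model \cite{PDDK}, each vertex of a graph carries a rotor that runs through the out-edges in a fixed cyclic order. A chip advances the rotor at its position and follows it. On a finite undirected graph the walk becomes periodic, and one period traverses each edge once in each direction. The recurrent states are the unicycles, in which the rotors form exactly one cycle and the chip lies on this cycle \cite{HLMPPW}. In the plane, a cycle that is oriented in the same sense as the rotors gets reversed by the walk, and only its interior is explored in the process \cite{PPS,HLMPPW}. Chan, Church and Grochow \cite{CCG} showed that the reversibility of cycles characterizes planarity.

Poghosyan and Priezzhev \cite{PP} called a cycle of length two a \emph{dimer} and a longer one a \emph{contour}, and studied the difference $\Delta$ between the number of contours and the number of dimers. For clockwise routing on the square grid, they proved that $\Delta=-1$ over the reversal of any contour that bounds a disc. Over a full period on the torus, they found that $\Delta$ depends on the tour and has mean $4$. In $10^6$ simulated tours of the $100\times100$ torus, it was never negative. They conjectured that this always holds, in the equivalent form that $\Delta\geq2$ over the part of the tour that is left after the reversal of a contour. For another routing order, the cross routing, they observed both signs and conjectured a Gaussian limit law. We know of no later progress on either conjecture.

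Our approach comes from recent work of T\'othm\'er\'esz \cite{T}. She showed that the rotor-routing action of the sandpile group becomes independent of the root, in every genus, once spanning trees are replaced by Eulerian tours compatible with the embedding. The point is that a tour is a cyclic order with no starting point. A spanning tree appears only when a first edge is chosen, and moving the first edge amounts to routing. We use both parts of this idea. The cyclic order gives each face a winding number, which no single tree displays. Reading the same tour from two different first edges then lets us compute the mean of this number.

We prove three results.
\begin{enumerate}
\item For every compatible tour $\cE$ of a ribbon graph with $n$ vertices and genus $g$, the number of dimers equals
\[
2(n-1)+2g-\exc(\cE),
\]
where $\exc(\cE)$ is the sum over the faces of the winding number minus one. Each summand is nonnegative, so there are at most $2(n-1)+2g$ dimers. This bound is sharp for every $g$. The average of $\exc(\cE)$ is $2g$. Hence a ribbon graph is planar if and only if each compatible tour also respects the cyclic orders of the faces. This is the content of Section~\ref{s:winding}.

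\item On the toroidal square grid we get $\Delta=2\exc(\cE)\geq0$, which proves the first conjecture of Poghosyan and Priezzhev. We also get a tail bound for $\Delta$ that does not depend on the size of the torus, and we extend their result on discs to arbitrary graphs. See Section~\ref{s:torus}.

\item For any three edges of a face, we compute the probability that a uniformly random compatible tour meets them in the wrong order. It is twice the symplectic area of a triangle in $H_1(\Sigma;\R)$, where $\Sigma$ is the surface of the embedding. As a consequence, the harmonic map of the graph to $H_1(\Sigma;\R)/H_1(\Sigma;\Z)$ gives nonnegative area to every triangle inscribed in a face. We prove this in Section~\ref{s:area}.
\end{enumerate}

For $g=1$, the last statement is a weak form of the toroidal version of Tutte's theorem \cite{Tutte}, due to Colin de Verdi\`ere \cite{CdV} and to Gortler, Gotsman and Thurston \cite{GGT}. We are not aware of a previous version for $g\geq2$. Winding numbers of cycles in a cyclic order are a known tool in digraph theory, see for example Bessy and Thomass\'e \cite{BT}. The conjecture on the Gaussian limit for the cross routing is not settled here.

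\section{Preliminaries}\label{s:prelim}

\subsection{Ribbon graphs and compatible tours}

Throughout, $G$ is a connected graph with $n$ vertices and $m\geq1$ edges. Parallel edges are allowed, but loops are not. A \emph{dart} is an edge with a chosen direction. A dart $a$ has a tail $a^-$, a head $a^+$ and a reverse $\bar a$.

A \emph{ribbon structure} gives a cyclic order to the darts leaving each vertex. We write $\nex(a)$ for the successor of $a$ in the order at $a^-$. The \emph{faces} are the cycles of the permutation
\[
\varphi(a)=\nex(\bar a).
\]
We denote their number by $F$. Gluing a disc along each face yields a closed oriented surface $\Sigma$, whose genus $g$ satisfies
\begin{equation}\label{eq:euler}
n-m+F=2-2g.
\end{equation}
We draw the ribbon structure counterclockwise. Then each dart has its face on its right, and $\varphi$ runs clockwise around the faces.

A \emph{compatible tour} is a cyclic order $\cE$ of the $2m$ darts such that the head of each dart is the tail of the following one, and the darts leaving any given vertex occur in the cyclic order of the ribbon structure. These are the compatible Eulerian tours of the bidirected graph in the sense of \cite{T}.

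Let $b$ be a dart. For a vertex $v$, let $\rho_b(v)$ be the last dart that leaves $v$ before $b$ in $\cE$. In particular, $\nex(\rho_b(b^-))=b$. Put
\[
A_b(\cE)=\{\rho_b(v): v\neq b^-\}.
\]
We need the following form of the BEST theorem.

\begin{fact}[\cite{AEB}, see also {\cite[Section 2]{T}}]\label{f:best}
For each dart $b$, the map $\cE\mapsto A_b(\cE)$ is a bijection from the compatible tours to the spanning trees of $G$, with the edges of each tree directed towards $b^-$.
\end{fact}

A \emph{random tour} will mean a uniformly distributed compatible tour. By Fact~\ref{f:best}, each of its $2m$ trees $A_b(\cE)$ is a uniform spanning tree.

\subsection{Rotor-routing, dimers and contours}

A \emph{state} is a pair $(\rho,v)$, where $\rho$ assigns to each vertex a dart leaving it, called its rotor, and $v$ is the position of the chip. A \emph{routing} replaces $\rho(v)$ by $\nex(\rho(v))$ and moves the chip along the new rotor. The state is a \emph{unicycle} if the rotors contain exactly one cycle and $v$ lies on it.

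For a compatible tour $\cE$ and a dart $b$, the state $(\rho_b,b^-)$ is a unicycle. By Fact~\ref{f:best}, every unicycle arises from exactly one pair $(\cE,b)$. A routing moves the chip along $b$ and replaces $b$ by the following dart of $\cE$. Thus the compatible tours are the periodic orbits of the walk \cite{HLMPPW,T}.

Right after the chip traverses a dart $a$, the cycle of the rotors contains $a$. We call this cycle a \emph{dimer} if it consists of $a$ and $\bar a$, and a \emph{contour} otherwise. For simple graphs this agrees with the terminology of \cite{PP}. We also call the state, and the dart $a$, a dimer or a contour accordingly. So $a$ is a dimer if and only if the last dart that leaves $a^+$ before $a$ is $\bar a$. Let $d(\cE)$ and $c(\cE)$ be the numbers of dimers and contours of $\cE$, and let
\[
\Delta(\cE)=c(\cE)-d(\cE).
\]

The following statement was announced in \cite{PPS} and proved in \cite[Section 4]{HLMPPW}.

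\begin{fact}\label{f:reversal}
Let $G$ be a plane graph, and let $(\rho,v)$ be a unicycle whose cycle $C$ is a counterclockwise contour. Started from $(\rho,v)$, the chip first traverses exactly the darts of the faces inside $C$, each of them once. The state is then $(\bar\rho,v)$, where $\bar\rho$ is obtained from $\rho$ by reversing $C$.
\end{fact}

\subsection{Circulations and the harmonic map}\label{ss:harmonic}

This subsection is needed only in Section~\ref{s:area}. A \emph{chain} is a real function $z$ on the darts with $z(\bar a)=-z(a)$. We use the inner product
\[
\langle z,z'\rangle=\tfrac12\sum_a z(a)z'(a).
\]
We identify a dart $a$ with the chain that is $1$ on $a$, $-1$ on $\bar a$ and $0$ elsewhere, so that $\langle a,z\rangle=z(a)$. A chain is a \emph{circulation} if its values on the darts leaving each vertex sum to zero. Let $P$ be the orthogonal projection onto the space of circulations.

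If $p$ is the sum of the darts of a walk from $x$ to $y$, then $p-Pp$ is the unit electric current from $x$ to $y$. We use Kirchhoff's description of this current.

\begin{fact}[Kirchhoff, see {\cite[Chapter 4]{LP}}]\label{f:kirchhoff}
The path from $x$ to $y$ in a uniform spanning tree, viewed as a chain, has expectation $p-Pp$.
\end{fact}

A circulation has a homology class in $H_1(\Sigma;\R)$. The intersection number of the classes of two circulations is given by the standard formula
\begin{equation}\label{eq:omega}
\Omega(z,z')=\frac12\sum_{v}\ \sum_{r<s}\bigl(z(a_r)z'(a_s)-z(a_s)z'(a_r)\bigr),
\end{equation}
where $a_1,a_2,\dots$ are the darts leaving $v$, listed in the ribbon order from any starting point. We also write $\Omega$ for the intersection form on $H_1(\Sigma;\R)$.

Let $h(a)\in H_1(\Sigma;\R)$ be the class of $Pa$. The function $h$ has three properties, which determine it. It satisfies $h(\bar a)=-h(a)$. Its sum over the darts leaving a vertex is zero. Its sum along a closed walk is the homology class of that walk.

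Hence the vectors $h(a)$ are the edge vectors of a drawing of $G$ in the torus $H_1(\Sigma;\R)/H_1(\Sigma;\Z)$ in which each vertex is the average of its neighbors. We call this drawing the \emph{harmonic map}. Each face becomes a closed polygon. If $x$ and $y$ are consecutive sides of a triangle that is traversed in the direction of $\varphi$, the \emph{symplectic area} of the triangle is $\frac12\Omega(y,x)$. The order of the arguments reflects that $\varphi$ runs clockwise.

\section{A winding formula for compatible tours}\label{s:winding}

Fix a compatible tour $\cE$. For darts $a$ and $b$, let $\gap(a,b)\in\{1,\dots,2m\}$ be the number of steps from $a$ to the next occurrence of $b$ in $\cE$. In particular, $\gap(a,a)=2m$.

\begin{defn}[Winding number, excess]
The \emph{winding number} of a cyclic sequence $f=(b_0,\dots,b_{k-1})$ of distinct darts is
\[
w(f)=\frac1{2m}\sum_{j=0}^{k-1}\gap(b_j,b_{j+1}),\qquad\text{where } b_k=b_0.
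\]
The \emph{excess} of $\cE$ is $\exc(\cE)=\sum_f (w(f)-1)$, where the sum runs over the faces.
\end{defn}

The winding number counts the periods that are needed to collect the darts of $f$ in the given order. So it is a positive integer, and it equals $1$ if and only if $\cE$ meets the darts in the cyclic order of $f$. Therefore
\[
\exc(\cE)\geq0.
\]
Compatibility says that the darts leaving a vertex, taken in the ribbon order, have winding number $1$. Similarly, $\exc(\cE)=0$ says that $\cE$ respects the cyclic orders of the faces.

\begin{thm}\label{t:winding}
Every compatible tour $\cE$ of a ribbon graph satisfies
\[
d(\cE)=2(n-1)+2g-\exc(\cE)
\qquad\text{and}\qquad
\Delta(\cE)=2(F-n)+2\exc(\cE).
\]
In particular, $d(\cE)\leq2(n-1)+2g$. Equality holds if and only if $\cE$ meets the darts of every face in their cyclic order.
\end{thm}

The proof rests on the following observation, which expresses the type of a step through the cyclic order alone.

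\begin{lemma}\label{l:triangle}
For every dart $a$,
\[
\gap(\bar a,a)+\gap(a,\varphi(a))-\gap(\bar a,\nex(\bar a))=
\begin{cases}
0 & \text{if $a$ is a dimer,}\\
2m & \text{if $a$ is a contour.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $G$ has no loops, $a$ differs from both $\bar a$ and $\varphi(a)=\nex(\bar a)$. By compatibility, $\nex(\bar a)$ is the first dart after $\bar a$ that leaves the vertex $a^+$. Hence $a$ is a dimer if and only if it lies strictly between $\bar a$ and the next occurrence of $\nex(\bar a)$.

If it does, the first two gaps add up to the third. If it does not, then in going from $\bar a$ to $a$ we pass $\nex(\bar a)$, and we reach that dart again exactly one period later.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:winding}]
We sum Lemma~\ref{l:triangle} over all darts and divide by $2m$. The two darts of an edge satisfy $\gap(\bar a,a)+\gap(a,\bar a)=2m$, so the first terms contribute $m$. The second terms contribute the total winding number of the faces, which is $F+\exc(\cE)$. The third terms contribute the total winding number of the vertices, which is $n$ by compatibility. Thus
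\begin{equation}\label{eq:contours}
c(\cE)=m-n+F+\exc(\cE).
\end{equation}
Since $c(\cE)+d(\cE)=2m$, we get $d(\cE)=m+n-F-\exc(\cE)$. Subtracting gives the formula for $\Delta(\cE)$, and \eqref{eq:euler} gives the formula for $d(\cE)$.
\end{proof}

Next we average over the tours. The mean number of dimers was computed for the torus in \cite{PP}, and the same argument works in general.

\begin{coroll}\label{c:mean}
A random tour has $\Exp\,\exc(\cE)=2g$. Consequently, $G$ is a planar ribbon graph if and only if every compatible tour meets the darts of every face in their cyclic order. In this case every compatible tour has $2(n-1)$ dimers and $2(F-1)$ contours.
\end{coroll}

\begin{proof}
The dart $a$ is a dimer if and only if $\bar a\in A_a(\cE)$. As $A_a(\cE)$ is directed towards $a^-$, this happens exactly when the edge of $a$ belongs to that tree. By Fact~\ref{f:best}, the probability of this event is the probability that the edge lies in a uniform spanning tree. Summing over the darts gives $\Exp\,d(\cE)=2(n-1)$, so $\Exp\,\exc(\cE)=2g$ by Theorem~\ref{t:winding}.

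The excess is nonnegative, so it vanishes for every tour if and only if $g=0$. The last statement follows from Theorem~\ref{t:winding}, \eqref{eq:contours} and \eqref{eq:euler}.
\end{proof}

\begin{ex}\label{ex:dipole}
Take two vertices $u$ and $v$ joined by $k=2g+2$ edges, indexed by $\Z/k\Z$ and in the same cyclic order at both vertices. Let $u_i$ and $v_i$ be the darts of the $i$th edge that leave $u$ and $v$, respectively. Then $\varphi(u_i)=v_{i+1}$ and $\varphi(v_i)=u_{i+1}$, so there are two faces and the genus is $g$. The compatible tours are
\[
u_1,\ v_{1+s},\ u_2,\ v_{2+s},\ \dots,\ u_k,\ v_{k+s}\qquad(s\in\Z/k\Z).
\]
For $s=0$ and $s=1$ there are $k=2(n-1)+2g$ dimers, so the bound of Theorem~\ref{t:winding} is sharp in every genus. The other $k-2$ tours have no dimers and have excess $k$. The mean excess is $k-2=2g$, as it should be.
\end{ex}

\section{Special case: The square grid on the torus}\label{s:torus}

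Let $G$ be the $M\times N$ square grid with periodic boundary conditions, where $M,N\geq3$. The rotors turn by a right angle at each step. In \cite{PP} they turn clockwise, which differs from our convention by a reflection. The faces of the ribbon structure are the unit squares, so $F=n=MN$ and $g=1$.

For two states of a tour, let $\Delta(\rho,v\,|\,\rho',v')$ be the number of contours minus the number of dimers among the states from $(\rho,v)$ to $(\rho',v')$, with both ends included. The next theorem contains the conjecture of Poghosyan and Priezzhev \cite[Section IV]{PP}.

\begin{thm}\label{t:torus}
Let $\cE$ be a compatible tour of the toroidal square grid.
\begin{itemize}
\item[$(i)$] We have $\Delta(\cE)=2\exc(\cE)\geq0$.
\item[$(ii)$] Suppose that $(\rho,v)$ is a state of $\cE$ whose contour bounds a disc on its left, and let $\bar\rho$ be obtained by reversing this contour. Then $(\bar\rho,v)$ is a state of $\cE$, and
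\[
\Delta(\bar\rho,v\,|\,\rho,v)=3+2\exc(\cE)\geq3.
\]
\item[$(iii)$] If $\cE$ is a random tour, then $\Prob(\Delta(\cE)\geq2k)\leq2/k$ for all $k\geq1$, for every $M$ and $N$.
\end{itemize}
\end{thm}

The conjecture asks for the lower bound $2$ in $(ii)$. Note that $(ii)$ gives this bound even if one of the two end states is left out of the count.

For the proof, we count the contours that occur while a disc is explored. On the square grid, this count is equivalent to the identity $\Delta(\rho,v\,|\,\bar\rho,v)=-1$, which is proved by induction in \cite{PP}. Corollary~\ref{c:mean} gives it for all graphs.

\begin{prop}\label{p:disc}
Let $(\rho,v)$ be a unicycle of an arbitrary ribbon graph. Suppose that its cycle $C$ is a contour that bounds, on its left, a disc with $s$ faces. Then the walk traverses the darts of these faces and arrives at $(\bar\rho,v)$. Exactly $2s$ of the states from $(\rho,v)$ to $(\bar\rho,v)$, with both ends included, are contours.
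\end{prop}

\begin{proof}
Let $H$ be the subgraph that lies in the closed disc. It is a plane graph with $s+1$ faces, and $(\rho,v)$ restricts to a unicycle of $H$. By Fact~\ref{f:reversal}, the walk in $H$ traverses the darts of the $s$ inner faces and reaches $(\bar\rho,v)$. During this time the rotors on $C$ turn only through the disc, where the cyclic orders of $H$ and $G$ agree. So the walk in $G$ makes the same steps.

In $H$, the rest of the period goes once around $C$ in its original direction. Each of these steps, except the last, enters a vertex whose rotor points backwards along $C$, so it is a dimer. The last step restores $(\rho,v)$. Hence all contours of this tour of $H$ occur among the states from $(\rho,v)$ to $(\bar\rho,v)$. By Corollary~\ref{c:mean}, there are $2s$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:torus}]
Part $(i)$ is Theorem~\ref{t:winding} with $F=n$.

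For $(ii)$, let the disc consist of $s$ squares. By Proposition~\ref{p:disc}, the walk takes $4s$ steps from $(\rho,v)$ to $(\bar\rho,v)$, and $2s$ of the $4s+1$ states are contours. Hence $\Delta(\rho,v\,|\,\bar\rho,v)=-1$. The two parts of the tour share only their end states, both of which are contours. Therefore
\[
\Delta(\rho,v\,|\,\bar\rho,v)+\Delta(\bar\rho,v\,|\,\rho,v)=\Delta(\cE)+2,
\]
and $(ii)$ follows from $(i)$.

Part $(iii)$ is Markov's inequality for $\exc(\cE)$, which is nonnegative and has mean $2$ by Corollary~\ref{c:mean}.
\end{proof}

Parts $(i)$ and $(iii)$ hold for every loopless quotient of the square lattice by a group of translations of finite index. In this generality $(i)$ is sharp, since the case $g=1$ of Example~\ref{ex:dipole} is the quotient by the translations $(1,1)$ and $(1,-1)$.

\begin{remark}
Theorem~\ref{t:winding} also shows why the cross routing behaves differently. Here the rotors follow the order north, south, east, west. The faces of this ribbon structure are the $M$ southbound lines, the $N$ westbound lines and $\gcd(M,N)$ staircases. So $F$ is much smaller than $n$, and the lower bound $\Delta(\cE)\geq2(F-n)$ is far below the mean $4$. For the clockwise routing, the bound is within $4$ of the mean.
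\end{remark}

By Theorem~\ref{t:torus} $(iii)$, the laws of $\Delta(\cE)$ form a tight family. This suggests the following question.

\begin{prob}
Does the law of $\Delta(\cE)$ converge when $M,N\to\infty$ with $M/N$ fixed? If so, how does the limit depend on $M/N$?
\end{prob}

\section{The expected winding number of a face}\label{s:area}

Corollary~\ref{c:mean} says that the mean excess is $2g$. We now determine how it is distributed among the faces. The ribbon graph $G$ is arbitrary again, and we use the notation of Subsection~\ref{ss:harmonic}.

\begin{thm}\label{t:area}
Let $(b_0,\dots,b_{k-1})$ be a face, and let $0\leq i<j<l\leq k-1$. The probability that a random tour meets $b_i,b_j,b_l$ in the reversed cyclic order $b_i,b_l,b_j$ equals
\[
\Omega\bigl(h(b_j)+\dots+h(b_{l-1}),\ h(b_i)+\dots+h(b_{j-1})\bigr).
\]
This is twice the symplectic area of the triangle spanned by the three corresponding corners of the face under the harmonic map.
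\end{thm}

By relabeling the face, we may assume that $i=0$. We fix some notation for the proof. Let
\[
p=b_0+\dots+b_{j-1},
\]
which is a walk from $x=b_0^-$ to $y=b_j^-$. Let $S$ be the set of darts in the part of the tour that starts with $b_0$ and ends just before $b_j$. Let $\chi$ be the indicator function of $\{b_0,\dots,b_{j-1}\}$, so that $p(a)=\chi(a)-\chi(\bar a)$. Define
\[
\mu(a)=\Prob(a\in S)-\chi(a).
\]
Then $\mu(b_j)=0$, and the probability in the theorem is $\mu(b_l)$.

The main step is to compare the trees that the tour produces at $b_0$ and at $b_j$.

\begin{lemma}\label{l:tworoots}
For every dart $a$, we have $\mu(\nex(a))-\mu(a)=(Pp)(a)$.
\end{lemma}

\begin{proof}
Let $v=a^-$. While the chip traverses $S$, the rotor at $v$ turns from $\rho_{b_0}(v)$ to $\rho_{b_j}(v)$, making at most one full turn. The darts of $S$ that leave $v$ are the positions that it moves to. Hence
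\[
\one[\nex(a)\in S]-\one[a\in S]=\one[\rho_{b_0}(v)=a]-\one[\rho_{b_j}(v)=a].
\]
The configuration $\rho_b$ consists of $A_b(\cE)$ and the dart that precedes $b$ in the ribbon order. So the right side equals
\[
\one[a\in A_{b_0}(\cE)]-\one[a\in A_{b_j}(\cE)]+\delta(a),
\]
where $\delta(a)=\one[\nex(a)=b_0]-\one[\nex(a)=b_j]$.

We take expectations. By Fact~\ref{f:best}, the two trees are uniform spanning trees, directed towards $x$ and towards $y$. Their joint law is not needed. If we direct one and the same tree first towards $x$ and then towards $y$, exactly the edges of its path between $x$ and $y$ are reversed. So Fact~\ref{f:kirchhoff} gives
\[
\Prob(a\in A_{b_j}(\cE))-\Prob(a\in A_{b_0}(\cE))=p(a)-(Pp)(a),
\]
and therefore
\begin{equation}\label{eq:S}
\Prob(\nex(a)\in S)-\Prob(a\in S)=(Pp)(a)-p(a)+\delta(a).
\end{equation}

On the other hand, $\nex(a)=\varphi(\bar a)$, and $\chi$ is the indicator function of an interval of a face. Thus $\chi(\nex(a))=\chi(\bar a)+\delta(a)$, that is,
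\[
\chi(\nex(a))-\chi(a)=-p(a)+\delta(a).
\]
Subtracting this from \eqref{eq:S} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:area}]
Put $z=Pp$ and $u(a)=\mu(a)-\mu(\bar a)$. The chain $u$ is the expectation of the sum of the darts of $S$, minus $p$. Both $S$ and $p$ are walks from $x$ to $y$, so $u$ is a circulation.

Let $z'$ be any circulation. Since $z'(\bar a)=-z'(a)$, we have
\[
\langle z',u\rangle=\sum_a z'(a)\mu(a).
\]
We evaluate this sum at each vertex separately. Let $a_1,\dots,a_t$ be the darts leaving the vertex, in the ribbon order. By Lemma~\ref{l:tworoots},
\[
\mu(a_s)=\mu(a_1)+\sum_{r<s}z(a_r).
\]
As $\sum_s z'(a_s)=0$, the vertex contributes $\sum_{r<s}z(a_r)z'(a_s)$. Expanding the product $\sum_r z(a_r)\cdot\sum_s z'(a_s)=0$ shows that this contribution equals
\[
\frac12\sum_{r<s}\bigl(z(a_r)z'(a_s)-z(a_s)z'(a_r)\bigr)-\frac12\sum_s z(a_s)z'(a_s).
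\]
Summing over the vertices and using \eqref{eq:omega}, we obtain
\[
\langle z',u+z\rangle=\Omega(z,z').
\]
Now take $z'=Pa$ for a dart $a$. Since $u+z$ is a circulation, the left side is $(u+z)(a)$. So $(u+z)(a)=\Omega(Pp,Pa)$.

Applying Lemma~\ref{l:tworoots} to $\bar a$, we find
\begin{align*}
\mu(\varphi(a))-\mu(a)
&=\bigl(\mu(\nex(\bar a))-\mu(\bar a)\bigr)-u(a)\\
&=-z(a)-u(a)=\Omega(Pa,Pp).
\end{align*}
Finally, we sum this over $a=b_j,\dots,b_{l-1}$ and use $\mu(b_j)=0$. The result is
\[
\mu(b_l)=\Omega\bigl(P(b_j+\dots+b_{l-1}),\,Pp\bigr),
\]
which is the claimed formula.
\end{proof}

The symplectic area of a face $f=(b_0,\dots,b_{k-1})$ is the sum of the areas in a fan of triangles:
\[
\Area(f)=\frac12\sum_{j=1}^{k-2}\Omega\bigl(h(b_j),\,h(b_0)+\dots+h(b_{j-1})\bigr).
\]

\begin{coroll}\label{c:face}
For a random tour, each face $f$ satisfies $\Exp\,w(f)=1+2\Area(f)$.
\end{coroll}

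\begin{proof}
Read the tour starting from $b_0$. Then $w(f)$ is the number of indices $j$ for which $b_{j+1}$ comes before $b_j$. The index $k-1$ always counts, since $b_k=b_0$, and the index $0$ never does. An index $1\leq j\leq k-2$ counts if and only if the tour has the cyclic order $b_0,b_{j+1},b_j$. Theorem~\ref{t:area} gives the probability of this event.
\end{proof}

\begin{ex}
On the $M\times N$ toroidal grid, the harmonic map is the usual drawing, scaled to total area $1$. So any three darts of a square are met in the wrong order with probability exactly $1/(MN)$, and each square has expected winding number $1+2/(MN)$.

For another example, take the graph of Example~\ref{ex:dipole} with three edges instead of an even number. It has genus $1$ and the single face $(u_1,v_2,u_3,v_1,u_2,v_3)$. The harmonic map draws this face as an affinely regular hexagon of area $1$, whose alternate corners span a triangle of area $\frac12$. Accordingly, every compatible tour meets $u_1,u_3,u_2$ in the reversed order.
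\end{ex}

Since probabilities lie between $0$ and $1$, Theorem~\ref{t:area} has a consequence that does not mention tours. For positive edge weights, we define the harmonic map by the three properties in Subsection~\ref{ss:harmonic}, with a weighted sum at each vertex.

\begin{coroll}\label{c:tutte}
Let $G$ be a loopless graph that is cellularly embedded in a closed oriented surface and has positive edge weights. Under the harmonic map, every triangle spanned by three corners of a face, taken in their order along the face, has symplectic area in $[0,\frac12]$.
\end{coroll}

\begin{proof}
For unit weights, this is Theorem~\ref{t:area}. For integer weights, replace each edge by as many parallel copies as its weight, with consecutive copies bounding faces of length two. These copies get the same edge vector. Hence the harmonic map of the new graph is the weighted harmonic map of $G$, and the faces of $G$ are still faces. Rational weights follow by scaling, and real weights by continuity.
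\end{proof}

For $g=1$, the form $\Omega$ is the usual area form of the flat torus, and Corollary~\ref{c:tutte} says that the faces are weakly convex and consistently oriented. For $g\geq2$, the projection of the harmonic map to a single plane may well flip some faces. The corollary says that for each triangle, the sum of its signed areas in the $g$ coordinate planes of a symplectic basis is nevertheless nonnegative.

Theorem~\ref{t:area} needs only the law of each tree $A_b(\cE)$ separately. Fluctuations depend on the joint law of these trees, about which the proof says nothing. We close with a question in this direction.

\begin{prob}
Compute the covariance of the winding numbers of two faces. By Theorem~\ref{t:winding}, this would give the variance of the number of dimers, which is a first step towards the conjecture of \cite{PP} on the cross routing.
\end{prob}

\begin{thebibliography}{99}

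\bibitem{AEB}
T.~van Aardenne-Ehrenfest and N.~G.~de Bruijn, \emph{Circuits and trees in oriented linear graphs}, Simon Stevin \textbf{28} (1951), 203--217.

\bibitem{BT}
S.~Bessy and S.~Thomass\'e, \emph{Spanning a strong digraph by $\alpha$ circuits: a proof of Gallai's conjecture}, Combinatorica \textbf{27} (2007), 659--667.

\bibitem{CCG}
M.~Chan, T.~Church and J.~A.~Grochow, \emph{Rotor-routing and spanning trees on planar graphs}, Int. Math. Res. Not. (2015), no.~11, 3225--3244.

\bibitem{CdV}
Y.~Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. \textbf{37} (1991), 201--212.

\bibitem{GGT}
S.~J.~Gortler, C.~Gotsman and D.~Thurston, \emph{Discrete one-forms on meshes and applications to 3D mesh parameterization}, Comput. Aided Geom. Design \textbf{23} (2006), 83--112.

\bibitem{HLMPPW}
A.~E.~Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp and D.~B.~Wilson, \emph{Chip-firing and rotor-routing on directed graphs}, In and Out of Equilibrium 2, Progr. Probab. \textbf{60}, Birkh\"auser, 2008, 331--364.

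\bibitem{LP}
R.~Lyons and Y.~Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{PP}
V.~S.~Poghosyan and V.~B.~Priezzhev, \emph{Euler tours and unicycles in the rotor-router model}, J. Stat. Mech. (2014), arXiv:1310.1225.

\bibitem{PPS}
A.~M.~Povolotsky, V.~B.~Priezzhev and R.~R.~Shcherbakov, \emph{Dynamics of Eulerian walkers}, Phys. Rev. E \textbf{58} (1998), 5449--5454.

\bibitem{PDDK}
V.~B.~Priezzhev, D.~Dhar, A.~Dhar and S.~Krishnamurthy, \emph{Eulerian walkers as a model of self-organized criticality}, Phys. Rev. Lett. \textbf{77} (1996), 5079--5082.

\bibitem{T}
L.~T\'othm\'er\'esz, \emph{On canonical sandpile actions of embedded graphs}, Advances in Combinatorics 2026:6.

\bibitem{Tutte}
W.~T.~Tutte, \emph{How to draw a graph}, Proc. London Math. Soc. (3) \textbf{13} (1963), 743--767.

\end{thebibliography}

\end{document}
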